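\documentclass[12pt]{article}
\usepackage{latexsym}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}[1]{\label{#1}\end{equation}}

\begin{document}
\begin{titlepage}
\begin{center}
{\large\bf THE GRAVITON MASS IN $AdS_4$ FOR ARBITRARY BOUNDARY DYNAMICS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{12pt}
\begin{center}
\textbf{Abstract}
\end{center}
\begin{quotation}\noindent
We find the graviton mass induced by free matter in $AdS_4$ for any unitary, $SO(2,3)$-invariant boundary condition, however strongly interacting. To leading order in Newton's constant, and exactly in the boundary couplings, $m^2=G\sum_i w_i\tau_i/(20\pi L^4)$. Here $w_i=1,3,12$ for conformal fields of spin $0,1/2,1$, and $\tau_i$ is the fraction of the energy of one incident quantum that leaves AdS. We prove that the known one-loop formula is a sharp upper bound on $m^2$, attained only by Gaussian boundary conditions, and that transparent boundary conditions are the unique maximum. The formula and the bound extend to scalars of non-conformal mass. As an example we treat a photon coupled to a charged 3-d CFT. There the graviton can stay massless even when the photon propagator is exactly the transparent one.
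\end{quotation}
\vfill
\end{titlepage}

\section{Introduction}

A graviton in $AdS_4$ can be massive in a generally covariant theory, as was first seen in the Karch-Randall (KR) compactification~\cite{kr}. Porrati~\cite{p} exhibited the mechanism with free fields: when matter can cross the boundary, its stress-energy tensor creates a composite vector, which the graviton absorbs. He computed the mass for a conformal scalar whose propagator is a mixture, with weights $\alpha+\beta=1$, of the two reflecting propagators. Duff, Liu and Sati~\cite{dls} added spins 1/2 and 1 and corrected the normalization.\footnote{The coefficients of refs.~\cite{p} and~\cite{dls} differ by a factor 160. We confirm that of~\cite{dls}.} Summed over fields, their result is
\beq
m^2_{\rm Gauss}={G\over 20\pi L^4}\sum_i w_i\,(1-r_i^2).
\eeq{gauss}
Here $L$ is the AdS radius, and $w_i=1,3,12$ for a real scalar, a Weyl fermion and a Maxwell field. The number $r_i$ is the strength of the image term in the propagator; for the scalar of~\cite{p}, $1-r^2=4\alpha\beta$. Double-trace couplings of scalars of other masses were studied in~\cite{ack,k,g}. Ref.~\cite{pz} related the composite vector to a flux through the boundary in general.

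Eq.~(\ref{gauss}) relies on Wick's theorem, so it applies to linear, or {\em Gaussian}, boundary conditions. Ref.~\cite{p} suggested that the mass should be attributed to a 3-d defect CFT at the boundary, and asked for a description that depends only on the boundary dynamics. An interacting defect, though, makes the bulk field non-Gaussian, even if it still obeys a free wave equation~\cite{hh,dglw,bdlr}. The graviton self-energy is then a four-point function in a strongly coupled theory.

In this paper we find the mass for all such boundary conditions. We show that
\beq
m^2={G\over 20\pi L^4}\sum_i w_i\,\tau_i,\qquad \tau_i\leq 1-r_i^2 ,
\eeq{main}
where $\tau_i$ is the fraction of energy lost through the boundary when one quantum of the $i$-th field hits it, averaged over helicities. We also show that $m^2=m^2_{\rm Gauss}$ if and only if the bulk fields are Gaussian. As in~\cite{p,dls}, we neglect graviton loops and keep the leading order in $G/L^2$. We make no expansion in the boundary couplings.

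Our strategy is modeled on that of Meineri, Penedones and Rousset~\cite{mpr}. They proved that energy transmission through a 2-d interface is fixed by the stress-tensor two-point coefficient of~\cite{qrw}, and they bounded it using positivity of the null energy. Their proof uses holomorphy. Above two dimensions, a transmission coefficient was recently computed and bounded for interfaces with an Einstein gravity dual~\cite{abcpw}; that paper points out the lack of field-theory results. Eq.~(\ref{main}) supplies one.

In Section 2 we express the mass through the norm of a boundary flux operator. This step holds for any CFT and builds on~\cite{p,ack,pz}.

In Section 3 we specialize to free bulk fields. We determine their three-point function with the flux operator, and identify the numbers $\tau_i$.

Section 4 contains the proof of the bound and the analysis of the case of equality. It also contains an interacting example and the extension to non-conformal scalars. Section 5 discusses the limits of the result.

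The metric is $ds^2=L^2z^{-2}(dz^2+dx^adx_a)$, with $z>0$ and mostly plus signature. Symmetrization has unit weight. We set $L=1$ except in formulas for the mass.

\section{Ward Identities and the Flux Operator}

For conformal matter we can remove the Weyl factors and work on the flat half-space $z>0$. Up to a c-number, the AdS stress-energy tensor is $z^2T_{\mu\nu}$, with $T_{\mu\nu}$ the flat one. By a boundary condition we mean any realization of the bulk theory with the following standard properties of a unitary conformal defect.
\begin{description}
\item{(a)} The bulk operators act on a Hilbert space with a unitary, positive-energy representation of $SO(2,3)$ and a unique vacuum. This space may also contain a defect CFT, a non-gravitating bath, or both.
\item{(b)} At $z>0$ the operators are local and obey their usual field equations, Ward identities and operator product expansions (OPE). Free fields have canonical (anti)commutators between points that no signal can connect by way of the boundary.
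\item{(c)} Bulk operators can be expanded in a discrete set of boundary conformal families $D(E,s)$, of dimension $E$ and spin $s$. The expansion of $T_{\mu\nu}$ contains no $D(3,2)$, which would be a second massless graviton.
\end{description}

We first recall a selection rule (see e.g.~\cite{hh,gk}). Let $J$ be a symmetric traceless bulk primary of rank $\ell$ and dimension $\ell+2$, conserved if $\ell\geq1$. Place a boundary primary $O$ in the $D(E,s)$ at infinity. Translations and dilatations give
\beq
\langle J_{\mu_1\ldots\mu_\ell}(x,z)\,O(\infty)\rangle=z^{E-\ell-2}\,n_{\mu_1\ldots\mu_\ell},
\eeq{JO}
with $n$ a constant tensor. Under $SO(3)$, a traceless tensor of rank $\ell$ contains each spin $0,\ldots,\ell$ once. So $s\leq\ell$, and the correlator is unique up to a factor. Conservation says that $(E-\ell-2)\,n_{z\mu_2\ldots\mu_\ell}=0$. If $n_{z\mu_2\ldots\mu_\ell}=0$, then $n$ is a traceless 3-d tensor and $s=\ell$. A nonzero correlator therefore requires
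\beq
s=\ell,\qquad\mbox{or}\qquad s<\ell\ \mbox{ and }\ E=\ell+2 .
\eeq{rule}

For $\ell=2$ we learn that $T_{\mu\nu}$ contains only families $D(E_n,2)$ with $E_n>3$, a $D(4,1)$ and a $D(4,0)$. They enter $T_{za}$ at orders $z^{E_n-3}$, $z^0$ and $z$. The primary of the $D(4,1)$ is thus the flux operator
\beq
V_a(x)=\lim_{z\rightarrow0}T_{za}(x,z),\qquad
\langle V_a(x)V_b(0)\rangle={C_V\over x^8}\left(\delta_{ab}-2{x_ax_b\over x^2}\right),\qquad C_V\geq0 .
\eeq{V}

We now relate $C_V$ to the mass, working in Euclidean AdS. Let $K=\Delta-2\Lambda$, where $\Delta$ is the Lichnerowicz operator and $\Lambda=-3$. It commutes with the symmetrized gradient and with the divergence. Let $*$ denote the covariant scalar product. After the tadpole is absorbed into $\Lambda$, matter contributes $-{1\over8}h*\Sigma*h$ to the action for the metric fluctuation $h_{\mu\nu}$. The kernel $\Sigma$ is the connected two-point function of the AdS stress-energy tensor, plus contact terms. On transverse-traceless (tt) fields the full quadratic action is
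\beq
{1\over64\pi G}\,h*[K-8\pi G\,\Sigma(K)]*h .
\eeq{action}

Since Eq.~(\ref{JO}) is unique, each family contributes to $\Sigma$ as a free field in the same representation would. At separated points this gives the spectral decomposition~\cite{os,pz}
\beq
\Sigma_{\mu\nu,\rho\sigma}=\sum_n a_n\,{\cal G}^{(n)}_{\mu\nu,\rho\sigma}
+b\,\langle D_{(\mu}A_{\nu)}\,D_{(\rho}A_{\sigma)}\rangle+\mbox{scalar exchange}.
\eeq{KL}
Here ${\cal G}^{(n)}$ is the Pauli-Fierz propagator with $M_n^2=E_n(E_n-3)>0$, and $A_\mu$ is a canonical Proca field in the $D(4,1)$. Its propagator on transverse sources is $K^{-1}$. The expansion of ${\cal G}^{(n)}$ in $1/M_n^2$ has local coefficients. We subtract its first $N\geq1$ terms, with $N$ large enough for the sum to converge as a distribution. Eq.~(\ref{KL}) then holds everywhere, up to an invariant differential operator.

Evaluate $\Sigma$ on two kinds of fields: tt fields, and pure gauge fields $h_{\mu\nu}=D_{(\mu}\xi_{\nu)}$ with $D^\mu\xi_\mu=0$. Both kinds have vanishing trace and double divergence, so the scalar exchange drops out. For the same reason the differential operator reduces to
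\beq
U(K)h_{\mu\nu}+D_{(\mu}W(K)D^\lambda h_{\nu)\lambda},
\eeq{local}
with $U,W$ polynomials.

On the pure gauge fields the linearized Einstein operator vanishes. Hence ${\cal G}^{(n)}=1/M_n^2$, which the subtraction removes. These fields also obey $D^\mu h_{\mu\nu}=-{1\over2}K\xi_\nu$, so that
\beq
(D\cdot h)*K^{-1}*(D\cdot h)={1\over4}\,\xi*K*\xi={1\over2}\,h*h .
\eeq{long}
The diffeomorphism Ward identity becomes $b/2+U(K)-KW(K)/2=0$. This is an identity between polynomials, so $U(0)=-b/2$.

On tt fields ${\cal G}^{(n)}=1/(K+M_n^2)$, and the vector does not contribute. Therefore
\beq
\Sigma(K)=U(K)+\sum_n{a_n\,(-K/M_n^2)^N\over K+M_n^2}=-{b\over2}+O(K).
\eeq{sigma}
The kinetic operator in Eq.~(\ref{action}) vanishes at $K=-m^2$, with $m^2=4\pi Gb+O(G^2)$.

It remains to express $b$ in terms of $C_V$. Near the boundary, a canonical Proca field in the $D(E,1)$ behaves as $A_a\simeq z^{E-1}\hat A_a$. The two-point coefficient of $\hat A_a$, normalized as in Eq.~(\ref{V}), is~\cite{cgp}
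\beq
{E\,\Gamma(E)\over2\pi^{3/2}(E-1)\,\Gamma(E-1/2)}={32\over15\pi^2}\qquad\mbox{for }E=4 .
\eeq{proca}
Moreover $D_{(z}A_{a)}={1\over2}(\partial_zA_a+\partial_aA_z)+A_a/z\simeq{5\over2}z^2\hat A_a$. Thus $C_V=40b/(3\pi^2)$, and
\beq
m^2={3\pi^3\over10}\,{G\over L^4}\,C_V .
\eeq{mCV}

The method of~\cite{ack} gives an independent check. The operator dual to the graviton has two-point coefficient $C=3L^2/(\pi^3G)$ and dimension $3+\gamma$, with $m^2L^2=3\gamma$. By the momentum constraint its divergence is $V_a$, up to a sign. The conformal algebra then gives $C_V=10\gamma C/3$, which is again Eq.~(\ref{mCV}).

We label by a subscript 0 the transparent, or KR, boundary condition, whose correlators are those of Minkowski space. In that case $C_V=C_T/2$, where $C_T=40c/\pi^4$ is the coefficient of the flat two-point function of $T_{\mu\nu}$, and $c$ is the Weyl-squared anomaly~\cite{op}. So, for any CFT,
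\beq
m_0^2={6\,c\,G\over\pi L^4}.
\eeq{m0}
A free field has $c=w/120$, in agreement with Eq.~(\ref{gauss}) at $r=0$. The KR model has $cG=\pi L_5^2/4$, with $L_5$ the $AdS_5$ radius, which gives the known value $3L_5^2/(2L^4)$. Because Eq.~(\ref{m0}) depends only on $c$, the agreement between free and strongly coupled ${\cal N}=4$ Yang-Mills found in~\cite{dls} holds at every coupling.

\section{$SO(2,3)$ Representations in the Product of Two Free Fields}

From now on the bulk matter consists of free conformal fields $\Phi_i$ of spin $j_i=0,1/2,1$. They are real scalars, Weyl spinors, and self-dual parts of Maxwell field strengths. The stress-energy tensor is a sum, $T=\sum_iT_i$. The boundary condition may mix the fields and need not preserve parity.

We use two standard facts about free 4-d fields~\cite{d}. They concern the bulk OPE, so by (b) they hold for every boundary condition.
\begin{enumerate}
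\item The only Lorentz scalar primaries bilinear in the fields are the contractions $\Phi_i\cdot\Phi_k$ of fields of equal spin, and their conjugates.
\item Besides the identity, the primaries in $\Phi_i\times\bar\Phi_i$ are symmetric traceless tensors $J_\ell$ of dimension $\ell+2$, one for each $\ell\geq2j_i$. They are conserved for $\ell\geq1$, and $J_2=T_i$. For a real scalar only even $\ell$ occur.
\end{enumerate}

Only scalar primaries have expectation values. By the first fact, the propagators differ from the transparent ones by a single structure for each pair of fields of equal spin. The method of images provides that structure. Thus $\langle\Phi_i\Phi_k\rangle$ contains an extra term, equal to a constant $R_{ik}$ times the transparent correlator of a field with its reflection in $z=0$. We define
\beq
r_i^2=\sum_k|R_{ik}|^2 .
\eeq{r}
For the scalar of~\cite{p}, $R=\beta-\alpha$.

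Next consider correlators with the total flux $V$. Since Eq.~(\ref{JO}) is unique, we may define numbers $\tau_i$ by
\beq
\langle T_i\,V\rangle=\tau_i\,\langle T_i\,V\rangle_0 .
\eeq{tau}
Take the $za$ component to the boundary and sum over $i$. Each field has $C_T=w_i/(3\pi^4)$, so
\beq
C_V={1\over6\pi^4}\sum_iw_i\tau_i .
\eeq{CVtau}

The point of this Section is that $\tau_i$ also fixes the three-point function $\langle\Phi_i\bar\Phi_iV\rangle$. Insert the OPE of the two bulk fields and apply Eq.~(\ref{rule}) with $E=4$, $s=1$. Of the infinitely many currents $J_\ell$, only $\ell=1$ and $\ell=2$ can contribute. We go through the three spins.

\begin{description}
\item{spin 1}

The currents start at $\ell=2$, so only the family of $T_i$ contributes. The OPE coefficients do not depend on the boundary condition. Eq.~(\ref{tau}) therefore gives
\beq
\langle\Phi_i(X)\,\bar\Phi_i(X')\,V_a(x)\rangle=\tau_i\,\langle\Phi_i(X)\,\bar\Phi_i(X')\,V_a(x)\rangle_0 .
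\eeq{three}
This holds at first for nearby Euclidean points $X,X'$. By analyticity it holds everywhere, and for all Lorentzian orderings.

\item{spin 1/2}

Here the axial current $J_1$ can add a second term to Eq.~(\ref{three}). Let $y$ be a spatial coordinate along the boundary. The reflection $y\rightarrow-y$ exchanges $\Phi_i$ with $\bar\Phi_i$ and is a symmetry of the bulk OPE. Under it $T_i$ is a tensor and $J_1$ is a pseudo-vector, while the structures in Eq.~(\ref{JO}) contain no epsilon symbol. If we reflect $V_a$ as a vector, the contribution of $T_i$ is therefore even and that of $J_1$ is odd.

We will only need expectation values of $\int dy\,V_a$, with $a\neq y$, in one-particle states of definite helicity. The $J_1$ term cancels when we average over such a state and its mirror image, which has the opposite helicity. This average is understood for fermions from now on. The argument does not require the boundary condition to be reflection invariant.

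\item{spin 0}

A real scalar has no current with $\ell=1$, so Eq.~(\ref{three}) holds as it stands.
\end{description}

We can now interpret $\tau_i$. Create a state by acting on the vacuum with $\Phi_i$ or $\bar\Phi_i$, smeared in $z>0$. Choose a test function whose on-shell Fourier transform contains only momenta directed toward the boundary. The image term in the propagator pairs incoming with outgoing momenta, so it contributes neither to the norm nor to the energy of this state. Both are the same as in the transparent theory, where all the energy crosses $z=0$. By Eq.~(\ref{three}), the energy that crosses in the actual theory is $\tau_i$ times as large.

Hence {\em $\tau_i$ is the fraction of the energy of an incident quantum that leaves AdS}. It is an inclusive quantity: the rest of the energy may return as any number of quanta of any species.

\section{What the Mirror Gives Back: Light Fronts and the Graviton Mass}

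One expects the returning energy to be at least that of the elastically reflected wave. The energy density is not a positive operator, however, and we have no control over scattering states of the defect. We avoid both problems by using light-front momentum, at finite light-front time.

\subsection{Light-Front Oscillators}

Write the flat metric as $-2\,du\,dv+dy^2+dz^2$, and let $x_\perp=(y,z)$. Consider a half-plane of constant $u$, with $z>0$. The squared interval between one of its points and the image of another is $(y-y')^2+(z+z')^2>0$. No signal connects the two points by way of the boundary, so by (b) the fields on the half-plane obey the free light-front algebra.

Let $\chi_i$ be the component of $\Phi_i$ with all indices contracted with the spinor of the null direction $\partial_v$. It is the scalar itself, the dynamical light-front component of the fermion, or $F_{vy}+iF_{vz}$. Expand it as
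\beq
\chi_i\propto\int_0^\infty dk\,k^{j_i-1/2}\left[a_{i+}(k,x_\perp;u)\,e^{-ikv}+a^\dagger_{i-}(k,x_\perp;u)\,e^{ikv}\right],
\eeq{modes}
with a single kind of oscillator for a real scalar. Let $A,B$ label species and helicity. At equal $u$,
\beq
[a_A(k,x_\perp;u),a_B^\dagger(k',x'_\perp;u)\}=\delta_{AB}\,\delta(k-k')\,\delta^2(x_\perp-x'_\perp).
\eeq{ccr}
The $a_A$ annihilate the vacuum, because they lower the total momentum conjugate to $v$, which is non-negative.

Up to normalization and a total $v$-derivative, $T_{vv}$ is the normal-ordered product $(\partial_v\chi)^2$, $i\chi^\dagger\partial_v\chi$ or $\chi^\dagger\chi$, for spin $0$, $1/2$ or $1$. The light-front momentum stored in the bulk therefore takes the familiar positive form~\cite{kl,w}
\beq
P(u)\equiv\int_{z>0}d^2x_\perp\,dv\,T_{vv}=\sum_B\int_{z>0}d^2x_\perp\int_0^\infty dk\,k\,a_B^\dagger a_B .
\eeq{P}
The boundary dynamics enters only through the relation between oscillators at different values of $u$, which in general is nonlinear.

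\subsection{The Momentum Balance}

Let $f(k,x_\perp)$ be smooth, of unit norm, and of compact support in $k>0$, $z>0$. For $A$ of species $i$, define
\beq
|f\rangle=\int dk\,d^2x_\perp\,f\,a_A^\dagger(k,x_\perp;0)\,|0\rangle .
\eeq{state}
By Eq.~(\ref{ccr}) this state has unit norm, and $\langle f|P(0)|f\rangle=p\equiv\int k|f|^2$, for every boundary condition.

In the transparent theory the wave function evolves on the whole transverse plane as $f_u=\exp(iu\,\partial_\perp^2/2k)f$. The momentum that has left the bulk at time $u$ is
\beq
q(u)=\int_{z<0}d^2x_\perp\int dk\,k\,|f_u|^2 .
\eeq{q}
For $u\neq0$ the function $f_u$ is real analytic in $x_\perp$, because $f$ has compact support. Hence $q(u)>0$.

For a general boundary condition we compute $\langle f|P(u)|f\rangle$ in two ways. The first uses conservation of $T_{\mu v}$, which gives in expectation value
\beq
P(u)-P(0)=-\int_0^udu'\int dv\,dy\,V_v .
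\eeq{stokes}
Nothing escapes at large $v$, $y$ or $z$. Indeed, each half-plane is the entire light cone that joins a boundary point of global AdS to its antipode. The slab between two half-planes is bounded only by these cones and by a strip of the boundary. The smooth wave packet~(\ref{state}) has finite moments of the global energy. So, in global coordinates, $\langle f|T|f\rangle$ is regular in the slab except for the boundary powers $E_n-4>-1$, which are integrable.

The state $|f\rangle$ is linear in $\Phi_i$ or $\bar\Phi_i$. By Eq.~(\ref{three}), the right side of Eq.~(\ref{stokes}) is $\tau_i$ times its transparent value:
\beq
\langle f|P(u)|f\rangle=p-\tau_i\,q(u).
\eeq{first}

The second computation uses Eq.~(\ref{P}). Split
\beq
a_B(k,x_\perp;u)\,|f\rangle=g_B\,|0\rangle+|\eta_B\rangle,\qquad\langle0|\eta_B\rangle=0 .
\eeq{split}
The coefficient $g_B$ is a two-point function, so it is the sum of a direct and an image term. Reflection in $z=0$ preserves $u,v,y$ and reverses the helicity. Thus
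\beq
g_B=\delta_{AB}\,f_u(k,y,z)+R_{AB}\,f_u(k,y,-z),\qquad\sum_B|R_{AB}|^2=r_i^2 .
\eeq{g}
The diagonal entry $R_{AA}$ can be nonzero only for a scalar, and is then real. It follows that
\beq
\sum_B\int_{z>0}k\,|g_B|^2=p-q(u)+r_i^2\,q(u)+R_{AA}\int_{{\rm all}\ z}k\,f_u^*(k,y,z)\,f_u(k,y,-z).
\eeq{elastic}
The last integral does not depend on $u$, since free evolution is unitary at each $k$ and commutes with the reflection. At $u=0$ it vanishes, since its two factors have disjoint supports.

Eqs.~(\ref{P}) and~(\ref{split}) say that $\langle f|P(u)|f\rangle$ equals Eq.~(\ref{elastic}) plus the contribution of the $\eta_B$. Comparing with Eq.~(\ref{first}), we obtain the sum rule
\beq
(1-r_i^2-\tau_i)\,q(u)=\sum_B\int_{z>0}d^2x_\perp\int_0^\infty dk\,k\,\langle\eta_B|\eta_B\rangle .
\eeq{sumrule}

\subsection{The Graviton Mass}

The right side of Eq.~(\ref{sumrule}) is non-negative and $q(u)>0$, so $\tau_i\leq1-r_i^2$. Together with Eqs.~(\ref{mCV}) and~(\ref{CVtau}), this gives our main result:
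\beq
0\;\leq\;m^2={G\over20\pi L^4}\sum_iw_i\tau_i\;\leq\;{G\over20\pi L^4}\sum_iw_i(1-r_i^2)\;\leq\;m_0^2 .
\eeq{result}
For one conformal scalar it reads $m^2=G\tau/(20\pi L^4)$, with $0\leq\tau\leq4\alpha\beta$.

If the fields are Gaussian, Wick's theorem gives $\eta_B=0$, and we recover Eq.~(\ref{gauss}). The bound is therefore sharp. We now prove the converse, by adapting the argument of the Jost-Schroer theorem~\cite{sw}.

Suppose that $m^2=m^2_{\rm Gauss}$. Then $\tau_i=1-r_i^2$ for every $i$, and Eq.~(\ref{sumrule}) forces $\eta_B=0$ for all $A,B,f,u$. For fermions this holds for each helicity, since the average is over two non-negative terms. By translation invariance,
\beq
a_B(k,x_\perp;u)\,a_A^\dagger(k',x'_\perp;u')\,|0\rangle\propto|0\rangle\qquad\mbox{for all }u,u' .
\eeq{noprod}

Let $\chi,\chi'$ be any two of the $\chi_i,\chi_i^\dagger$, and let $|\Psi\rangle$ be orthogonal to the vacuum. By Eq.~(\ref{noprod}) and positivity of the total momentum, $\langle\Psi|\chi(X)\chi'(X')|0\rangle$ contains only waves $e^{ikv+ik'v'}$ with $k,k'\geq0$. The same holds for the opposite ordering. Hence
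\beq
\langle\Psi|\,[\chi(X),\chi'(X')\}\,|0\rangle
\eeq{comm}
is the boundary value of a function analytic in ${\rm Im}\,v>0$, ${\rm Im}\,v'>0$. For $u\neq u'$ it vanishes on the open set of $(v,v')$ where the two points are spacelike, so it vanishes for all $v,v'$. Near $u=u'$ it vanishes by (b).

The (anti)commutator thus acts on the vacuum as a c-number. By the Reeh-Schlieder theorem, it is a c-number on all states generated by the bulk fields. Lorentz transformations along the boundary generate every component of $\Phi_i$ from $\chi_i$, so all the (anti)commutators are c-numbers. Splitting the fields into positive and negative frequencies now gives Wick's theorem, as claimed.

In particular, $m^2=m_0^2$ requires Gaussian fields with $R=0$. All bulk correlators are then the transparent ones. No defect can make the graviton heavier than KR boundary conditions do, and any defect that changes a bulk correlator makes it lighter.

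\subsection{An Interacting Example}

Take a Maxwell field on two copies of $AdS_4$ joined at their boundary, that is, on all of Minkowski space. Only the half $z>0$ gravitates. Couple the field to a parity-invariant charged CFT at $z=0$, and assume that the coupled system is conformal. Let $t$ be the exact two-point function of $F_{ab}$ at $z=0$, divided by its value without the defect.

On $z>0$ write $F=(F^e+F^o)/\sqrt2$, where $F^e$ and $F^o$ are even and odd under $z\rightarrow-z$. The odd field does not couple to the defect, and obeys $F^o_{ab}=0$ there. Measure image terms relative to the Neumann one. The odd field has image coefficient $-1$. The even field has a coefficient $\rho$ with $(1+\rho)/2=t$. So $F$ has image coefficient $(\rho-1)/2$, and $r=1-t$.

The odd field is a closed system, and so is the even field together with the defect. Neither has a flux operator, so $V_a$ comes entirely from the cross term in $T_{za}=F_{zb}F_a{}^b$:
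\beq
V_a={1\over2}\,F^o_{zb}\,F^e_a{}^b .
\eeq{cross}
The two sectors are independent, so $\langle VV\rangle$ is exactly a product of two-point functions. It equals $t$ times its transparent value. Thus $\tau=t$, and
\beq
m^2={3G\over5\pi L^4}\,t,\qquad\mbox{whereas}\qquad m^2_{\rm Gauss}={3G\over5\pi L^4}\,t\,(2-t).
\eeq{sheet}

This agrees with the interpretation of $\tau$ as an energy fraction. A fraction $t^2$ of the energy is transmitted elastically, and $(1-t)^2$ is reflected elastically. The remaining $2t(1-t)$ is re-emitted in the even field, half on each side. The total loss is $t^2+t(1-t)=t$.

A concrete defect is given by a large even number $N_f$ of two-component Dirac fermions of charge $e$. The charge is exactly marginal, and $t=(1+e^2N_f/32)^{-1}+O(1/N_f)$ at fixed $e^2N_f$~\cite{hh,dglw}. Here $G\rightarrow0$ is taken at fixed $N_f$. At strong coupling the one-loop formula is too large by a factor of two.

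The even sector on its own gives a sharper example. It describes a photon in a single $AdS_4$, with a charged CFT on the boundary and no bath. It has $V_a=0$, so the graviton is massless. Yet $\rho=2t-1$ passes through zero near $e^2N_f=32$. At that coupling the photon propagator is {\em exactly} the transparent one, and Eq.~(\ref{gauss}) would predict the largest possible mass.

\subsection{Scalars of Non-Conformal Mass}

Finally, consider one free scalar with $E_\pm=3/2\pm\nu$ and $0<\nu<1$. Its field equation allows two boundary primaries, $\phi\simeq z^{E_-}O_-+z^{E_+}O_+$. Its propagator is $\alpha\Delta_{E_+}+\beta\Delta_{E_-}$, where $\Delta_E$ is the propagator of the $D(E,0)$ and $\alpha+\beta=1$. The two-point coefficients of $O_\pm$ are
\beq
N_+={\alpha\,\Gamma(E_+)\over2\pi^{3/2}\,\Gamma(1+\nu)},\qquad
N_-={\beta\,\Gamma(E_-)\over2\pi^{3/2}\,\Gamma(1-\nu)} .
\eeq{N}

The stress-energy tensor now has a trace, and can contain scalar families $S$ of any dimension. Each enters as a separately conserved combination of $D_\mu D_\nu S$ and $g_{\mu\nu}S$. Such terms vanish on the two kinds of test fields of Section 2. They add only total $v$-derivatives to $T_{vv}$ and $T_{zv}$. The equation $\partial^\mu T_{\mu a}=0$ still forces a vector primary to have $E=4$. So Eqs.~(\ref{mCV}) and~(\ref{stokes}) remain valid, with $V_a$ the vector primary in $T_{za}$.

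Bose symmetry gives $\langle O_+O_+V\rangle=\langle O_-O_-V\rangle=0$, and $\langle O_+O_-V\rangle$ has a single conformal structure. If $\alpha\beta=0$, it follows that $\langle\phi\phi V\rangle=0$, hence $m=0$. Otherwise there is a constant $\lambda$ such that
\beq
\langle\phi\,\phi\,V\rangle=\lambda\,\langle\phi\,\phi\,V\rangle_{\rm Gauss},\qquad C_V=\lambda\,C_V^{\rm Gauss},
\eeq{lambda}
where the reference theory is the Gaussian one with the same $\alpha,\beta$.

In that theory, the $z^0$ term of $z^{-2}\partial_z\phi\,\partial_a\phi$ is $E_-O_-\partial_aO_++E_+O_+\partial_aO_-$. Its primary part is
\beq
V_a=-{2\nu\over3}\left(E_-O_-\partial_aO_+-E_+O_+\partial_aO_-\right).
\eeq{Vnu}
The squared norm of $\partial_aO_\pm$ is $2E_\pm N_\pm$, so $C_V^{\rm Gauss}={8\over3}\nu^2E_+E_-N_+N_-$.

At normal momentum $\kappa$, the Wightman function is proportional to $\alpha J_\nu(\kappa z)J_\nu(\kappa z')+\beta J_{-\nu}(\kappa z)J_{-\nu}(\kappa z')$, where $J_{\pm\nu}$ are Bessel functions. Its large-$z$ form shows that the reflection amplitude has modulus $|\alpha e^{i\pi\nu}+\beta e^{-i\pi\nu}|$. The Gaussian theory thus loses a fraction $4\alpha\beta\sin^2\pi\nu$ of the incident energy. By Eq.~(\ref{lambda}), the actual theory loses $\tau=4\lambda\alpha\beta\sin^2\pi\nu$.

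The field $\phi/z$ obeys Eqs.~(\ref{modes}--\ref{P}), which do not depend on the mass. The elastic amplitude in Eq.~(\ref{split}) is the same in the two theories, and $\eta=0$ in the Gaussian one. Let $q(u)$ now be the momentum lost in the Gaussian theory, which is positive at large $u$. The sum rule becomes $(1-\lambda)q(u)=\int k\langle\eta|\eta\rangle$, so $\lambda\leq1$. Collecting factors, we find
\beq
m^2={G\,w_\nu\,\tau\over20\pi L^4},\qquad
w_\nu={\nu\,\Gamma({5\over2}+\nu)\,\Gamma({5\over2}-\nu)\over\sin\pi\nu},\qquad
0\leq\tau\leq4\alpha\beta\sin^2\pi\nu .
\eeq{massive}
As in Section 4.3, the upper bound is attained exactly when $\phi$ is Gaussian. At the conformal value, $w_{1/2}=1$.

\section{Conclusions}

For free bulk matter, the graviton mass depends on the boundary dynamics through one number per field: the fraction of energy that an incident quantum loses. The propagator does not determine this number, but gives a sharp upper bound on it. The difference is the inelastically reflected momentum in Eq.~(\ref{sumrule}). A local 3-d CFT on the boundary, with no bath behind it, can make the propagator look transparent, but it returns all the energy it absorbs and generates no mass.

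Eqs.~(\ref{mCV}) and~(\ref{m0}) also hold for interacting bulk CFTs. In that setting, Eq.~(\ref{JO}) shows that $m^2/m_0^2$ is the linear response of the flux to a metric source, divided by its transparent value. This is the transmission coefficient of~\cite{abcpw}. It is at most one in the holographic models of that paper and, by Eq.~(\ref{result}), for every interface of a free CFT.

We have not proved this bound for general interacting bulk matter, and there is reason to doubt it. In three bulk dimensions, the computation of Section 4.5 gives $C_V^{\rm Gauss}=\alpha\beta\,\nu^2(1-\nu^2)/\pi^2$. At $N=\infty$, the critical $O(N)$ model has a line of plane defects with $\alpha=\beta=1/2$ and variable $\nu$, on which $\nu=1/2$ is the transparent point~\cite{km}. This suggests that $m^2/m_0^2$ can reach $4/3$ there, although the line is lifted at finite $N$. Whether some weaker bound holds for all CFTs remains open.

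\begin{thebibliography}{99}
\bibitem{kr} A. Karch and L. Randall, ``Locally localized gravity,'' hep-th/0011156.
\bibitem{p} M. Porrati, ``Higgs phenomenon for 4-D gravity in anti de Sitter space,'' hep-th/0112166.
\bibitem{dls} M. J. Duff, J. T. Liu and H. Sati, ``Complementarity of the Maldacena and Karch-Randall pictures,'' hep-th/0207003.
\bibitem{ack} O. Aharony, A. B. Clark and A. Karch, ``The CFT/AdS correspondence, massive gravitons and a connectivity index conjecture,'' hep-th/0608089.
\bibitem{k} E. Kiritsis, ``Product CFTs, gravitational cloning, massive gravitons and the space of gravitational duals,'' hep-th/0608088.
\bibitem{g} H. Geng, ``Open AdS/CFT via a double trace deformation,'' arXiv:2311.13633.
\bibitem{pz} M. Porrati and A. Zaffaroni, ``A universal feature for the Higgs phenomenon in anti de Sitter space,'' arXiv:2408.16919.
\bibitem{hh} C. P. Herzog and K.-W. Huang, ``Boundary conformal field theory and a boundary central charge,'' arXiv:1707.06224.
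\bibitem{dglw} L. Di Pietro, D. Gaiotto, E. Lauria and J. Wu, ``3d Abelian gauge theories at the boundary,'' arXiv:1902.09567.
\bibitem{bdlr} C. Behan, L. Di Pietro, E. Lauria and B. C. van Rees, ``Bootstrapping boundary-localized interactions,'' arXiv:2009.03336.
\bibitem{mpr} M. Meineri, J. Penedones and A. Rousset, ``Colliders and conformal interfaces,'' arXiv:1904.10974.
\bibitem{qrw} T. Quella, I. Runkel and G. M. T. Watts, ``Reflection and transmission for conformal defects,'' hep-th/0611296.
\bibitem{abcpw} I. Arav, T. Bertrand, S. Chapman, G. Policastro and S. Waeber, ``Energy transmission across holographic conformal interfaces in general dimensions,'' arXiv:2609.38318.
\bibitem{gk} S. Giombi and H. Khanchandani, ``$O(N)$ models with boundary interactions and their long range generalizations,'' arXiv:1912.08169.
\bibitem{os} H. Osborn and G. M. Shore, ``Correlation functions of the energy momentum tensor on spaces of constant curvature,'' hep-th/9909043.
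\bibitem{cgp} M. S. Costa, V. Gon\c{c}alves and J. Penedones, ``Spinning AdS propagators,'' arXiv:1404.5625.
\bibitem{op} H. Osborn and A. Petkou, ``Implications of conformal invariance in field theories for general dimensions,'' hep-th/9307010.
\bibitem{d} F. A. Dolan, ``Character formulae and partition functions in higher dimensional conformal field theory,'' hep-th/0508031.
\bibitem{kl} G. Klinkhammer, ``Averaged energy conditions for free scalar fields in flat space-times,'' Phys. Rev. D43 (1991) 2542.
\bibitem{w} A. C. Wall, ``A proof of the generalized second law for rapidly changing fields and arbitrary horizon slices,'' arXiv:1105.3445.
\bibitem{sw} R. F. Streater and A. S. Wightman, {\em PCT, Spin and Statistics, and All That} (Benjamin, 1964), Chapter 4.
\bibitem{km} A. Krishnan and M. A. Metlitski, ``A plane defect in the 3d $O(N)$ model,'' arXiv:2301.05728.
\end{thebibliography}

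\end{document}
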